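\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\mathrm{div}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vfill
\begin{center}
{\Large\bf Black Hole Enthalpy and the\\[4pt] Reverse Isoperimetric Inequality}
\vskip 0.5in
{\bf Abstract}
\end{center}
\begin{quote}
When a cosmological constant, or the strength of a scalar potential, is treated as a pressure, the conjugate variable is the thermodynamic volume of a black hole. We derive the first law and Smarr formula for stationary black holes in AdS and dilaton-AdS without assuming planar or spherical symmetry, and express the volume in terms of the light rays that fall inward from a distant surface. The null energy condition then bounds it from below by the volume of the static, neutral black hole with the same entropy. This proves the reverse isoperimetric inequality conjectured by Cveti\v{c}, Gibbons, Kubiz\v{n}\'ak and Pope, in all dimensions $D\ge4$ and for any rotation, charge and horizon topology, provided that the pressure enters the action only through a cosmological constant or a potential generated by a real superpotential. We obtain the corresponding bound for exponential potentials up to a critical exponent, beyond which the null energy condition no longer suffices. Below the critical exponent and without additional matter, which includes vacuum AdS gravity, only the standard static black hole saturates the bound.
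\end{quote}
\vfill
\end{titlepage}

\section{Introduction}

A black hole in AdS displaces some of the vacuum around it, and one can ask how much it must displace in order to carry a given entropy. The question becomes precise when the cosmological constant is treated as a pressure $P=-\Lambda/8\pi$. The mass is then an enthalpy \cite{KRT09}, and the first law
\begin{equation}
\delta M=T\delta S+\Omega\,\delta J+\Phi\,\delta Q+V\delta P
\end{equation}
defines a thermodynamic volume $V$. Cveti\v{c}, Gibbons, Kubiz\v{n}\'ak and Pope \cite{CGKP} evaluated $V$ for many charged and rotating solutions in $D=n+1$ dimensions. They conjectured that it is bounded in terms of the horizon area $A=4S$ by the `reverse isoperimetric inequality'
\begin{equation}\label{rii}
V\ \ge\ {v\over n}\left({A\over v}\right)^{n\over n-1}
\end{equation}
where $v$ is the volume of the unit $(n-1)$-sphere. Schwarzschild-AdS gives equality.

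The evidence for (\ref{rii}) has come mainly from explicit solutions, which include thin black rings \cite{AKMS} and have suggested refinements involving angular momentum \cite{AFH}. Feng and L\"u \cite{FL} deduced it from the null energy condition for static black holes with maximally symmetric horizons, assuming a formula for $V$ inferred from examples. Kumar has argued that Schwarzschild-AdS is a local maximum of the entropy, with global statements that apply to a restricted class of geometries \cite{Kumar1} or to branches of solutions along which the sign of an entropy Hessian is assumed \cite{Kumar2}. Some hypotheses are certainly needed. The bound is violated by ultraspinning solutions with noncompact horizons \cite{HKM}. Goldstein, Jejjala and Nampuri \cite{GJN} have recently found compact counterexamples in seven-dimensional gauged supergravity, where a change of pressure also changes other matter couplings. As they point out, this leaves the question open for vacuum gravity and for other ways of varying the pressure.

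Less is known when the environment of the black hole is supplied by a scalar field. Kastor, Ray and Traschen \cite{KRT18} considered the potential $2\Lambda e^{-a\phi}$, whose hyperscaling violating vacuum they call dilaton-AdS (see also \cite{PSV}). They derived a first law and Smarr formula for static, translation invariant black holes. For the known exact solution they found that the volume is one half of the integral of $e^{-a\phi}$ behind the horizon.

In this paper we remove these symmetry assumptions and obtain a formula for $V$ from which a sharp lower bound follows. We work with the action
\begin{equation}\label{action}
I={1\over16\pi}\int d^{n+1}x\sqrt{-g}\left(R-{1\over2}G_{ij}\nabla\phi^i\cdot\nabla\phi^j-2\Lambda\, w(\phi)\right)+I_m
\end{equation}
with $n\ge3$, $\Lambda<0$ and $G_{ij}(\phi)$ positive definite. The remaining matter action $I_m$ is independent of $\Lambda$, and its stress tensor $T_{ab}$ satisfies the null energy condition. The main example is a set of Maxwell fields with positive, $\phi$-dependent couplings. We allow two classes of potentials, each described by a real superpotential $W(\phi)$ and a constant $\sigma$.
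\begin{itemize}
\item[(A)] $\sigma=0$ and $w=W^2-{2(n-1)\over n}|\partial W|^2$, with an AdS vacuum at $\phi=0$ where $W=1$ and $\partial W=0$. This form is familiar from gauged supergravity and from positive energy theorems \cite{Boucher,Townsend}. A pure cosmological constant has $W\equiv1$.
\item[(B)] One scalar with $G=1$, $w=e^{-a\phi}$, $W=e^{-a\phi/2}$ and $\sigma={1\over2}(n-1)a^2$, as in \cite{KRT18}. We take $0<\sigma\le1$ unless stated otherwise.
\end{itemize}
Norms on field space are taken with $G_{ij}$. In both classes
\begin{equation}\label{potential}
(n-\sigma)\,w=nW^2-2(n-1)|\partial W|^2,\qquad w\le W^2
\end{equation}
and we define a length $l$ and an exponent $p\ge1$ by
\begin{equation}\label{pdef}
P=-{\Lambda\over8\pi}={(n-1)(n-\sigma)\over16\pi l^2},\qquad p={n-\sigma\over n-1}
\end{equation}

To state the results, let $\xi$ be the stationary Killing vector and $C$ a closed surface surrounding the horizon. Let $\eta$ be the future directed, ingoing null normal of $C$, normalized by $\eta\cdot\xi=-1$, and let $\theta$ be its convergence, {\it i.e.} minus its expansion. With $\Sigma_C$ a hypersurface running from the horizon to $C$, define
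\begin{equation}\label{vc}
V(C)=\oint_C\mu\,dA-\Vol(C),\qquad \mu={W^2\over p\,\theta},\qquad \Vol(C)=\int_{\Sigma_C}w\,\xi^ad\Sigma_a
\end{equation}
The last integral is independent of the choice of $\Sigma_C$, because $w\xi^a$ is conserved and tangent to the horizon. Under the regularity and falloff conditions of section \ref{setup} we will establish three things. First, the thermodynamic volume is the limit of $V(C)$ as $C$ recedes to infinity. Second, it satisfies
\begin{equation}\label{main}
V\ \ge\ {v\over n-\sigma}\left({A\over v}\right)^{n-\sigma\over n-1}
\end{equation}
where $v$ is the volume of the cross section at infinity and $A$ is the total area of the horizon, which may have any topology and any number of components. For class (A) with a spherical boundary this is (\ref{rii}). Third, in the theory of \cite{KRT18} with $0\le\sigma<1$, equality holds only for the standard static black hole. In particular, Schwarzschild-AdS is the only stationary vacuum black hole that saturates (\ref{rii}).

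Our methods have several antecedents. The interpretation of $V$ as a regularized bulk integral goes back to \cite{KRT09}, and was developed covariantly in \cite{XTL}. For $W=1$ the surface term in (\ref{vc}) is the functional that appears in the Heintze-Karcher inequality \cite{HK}. Brendle \cite{Brendle} extended that inequality to static warped products by following optical geodesics, and Wang, Wang and Zhang \cite{WWZ} gave a version on ingoing null hypersurfaces. For static manifolds there are also versions with horizon terms involving the surface gravity \cite{WW,LX}, an isoperimetric inequality for optically complete ends \cite{BF}, and a comparison theorem for the unweighted renormalized volume \cite{BC}. The hypersurface that we use is a light sheet in the sense of \cite{Bousso}. The new steps are the identification of (\ref{vc}) with the thermodynamic volume, and an estimate along each ray that retains the area of the beam at its endpoint. This estimate applies in the presence of rotation, ergoregions, caustics and scalar potentials.

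Section \ref{setup} specifies the spacetimes under consideration, along with their mass and tensions. The first law and Smarr formula are obtained in section \ref{firstlawsection}, and the bound (\ref{main}) is proved in section \ref{boundsection}. Section \ref{equalitysection} treats the case of equality. In section \ref{checksection} we compare (\ref{vc}) with the known volumes of three families of solutions, and section \ref{conclusions} lists some open questions. The appendices contain the causal theory needed for the proof and a counterexample for $\sigma>1$.

\section{Stationary AdS and dilaton-AdS spacetimes}\label{setup}

Let $q_{AB}$ be a metric of volume $v$ on a closed $(n-1)$-manifold, with Ricci tensor $(n-2)k\,q_{AB}$. In class (A) we allow $k=0,\pm1$. In class (B) we take a flat rectangular torus with periods $L_A$, so that $k=0$. The standard static black holes are
\begin{equation}\label{static}
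ds^2=-Fdt^2+{r^{2\sigma}dr^2\over F}+r^2q_{AB}dx^Adx^B,\qquad F={r^2\over l^2}+k-{m\over r^{n-2-\sigma}}
\end{equation}
with $\phi=0$ in class (A) and $\phi=(n-1)a\ln r$ in class (B). The vacuum has $m=0$. Lengths are measured in a fixed unit that is not varied with $l$.

We consider stationary solutions with the following global properties.
\begin{itemize}
\item[(i)] The exterior region together with its future horizon has the form $\mathbb{R}\times\Sigma$, with $\xi=\partial/\partial t$ and spacelike slices of constant $t$. The manifold $\Sigma$ is connected, and is compact apart from a single asymptotic end.
\item[(ii)] The horizon ${\cal H}=\mathbb{R}\times\partial\Sigma$ is a null hypersurface with zero expansion, as any Killing horizon is. The fields extend smoothly across it, and the exterior lies on its past side.
\item[(iii)] Every point can be reached by a future directed causal curve from arbitrarily far out in the asymptotic end.
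\end{itemize}
The horizon may be degenerate, and $\xi$ need not be timelike away from infinity.

In the asymptotic end we carry the coordinates $x^\alpha=(t,x^A)$ along the normals to the surfaces of constant $r$, so that the metric has no $dr\,dx^\alpha$ terms. Defining
\begin{equation}
\epsilon=r^{\sigma-n},\qquad Y=\left({W(\phi)^2\over l^2}+{k\over r^2}\right)^{1/2}
\end{equation}
we require
\begin{equation}\label{falloff}
ds^2=(1+c_r\epsilon){dr^2\over r^2Y^2}-\left({r^2\over l^2}+k\right)dt^2+r^2q_{AB}dx^Adx^B+r^2\epsilon\,c_{\alpha\beta}dx^\alpha dx^\beta
\end{equation}
where $c_r$ and $c_{\alpha\beta}$ tend to smooth functions of $x^A$ as $r\to\infty$. All asymptotic estimates are assumed to be uniform, and to survive differentiation by $r\partial_r$ and $\partial_A$ as well as variation of the solution.

In class (B) we also require $\phi=(n-1)a\ln r+c_\phi\epsilon$, with $c_\phi$ of the same type. These are the falloff rates of \cite{KRT18}, with coefficients that may now be off-diagonal and position dependent. In class (A), with $\nu$ the outward unit normal to the surfaces of constant $r$, we require
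\begin{equation}\label{scalarbc}
\phi^i=O(r^{-\Delta_i}),\qquad \Pi_i\equiv G_{ij}\,\nu(\phi^j)+{2(n-1)\over l}\,\partial_iW=o(r^{\Delta_i-n})
\end{equation}
for some $\Delta_i>(n-2)/2$. If all $\Delta_i>n/2$ are equal, the second condition follows from the first. For slowly decaying scalars it selects, among the possible boundary conditions \cite{HMTZ}, the one for which the field follows the gradient flow of $W$ near infinity. In class (B) one automatically has $\Pi=O(Y\epsilon)$. Finally, the fields in $I_m$ are assumed to make no contribution to the Hamiltonian boundary term at infinity, as is the case for Coulomb fields.

Let $C_r$ be the surface of radius $r$ in a slice of constant $t$. We write $\gamma_{AB}$ for its metric, $H_{AB}$ for its extrinsic curvature along $\nu$, and $H=\gamma^{AB}H_{AB}$. The lapse is $N\simeq r/l$, and the shift $\beta^A=O(\epsilon)$ is tangent to $C_r$. From (\ref{falloff}),
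\begin{equation}\label{extrinsic}
H^A{}_B=Y\big(\delta^A_B+O(\epsilon)\big),\qquad \nu(\ln N)=Y\big(1+O(\epsilon)+O(k/r^2)\big)
\end{equation}
and $NY\epsilon\,dA\to l^{-2}\sqrt q\,d^{n-1}x$. The mass is the limit of the Brown-York energy \cite{BY} with a superpotential counterterm \cite{BLMSW},
\begin{equation}\label{mass}
M=\lim_{r\to\infty}\oint_{C_r}Ne\,dA,\qquad e={(n-1)Y-H\over8\pi}
\end{equation}
which evaluates to
\begin{equation}\label{masscoeff}
M={1\over16\pi l^2}\oint\Big((n-1)c_r+(n-\sigma)q^{AB}c_{AB}\Big)\sqrt q\,d^{n-1}x
\end{equation}
When the cross section is a torus, the tensions ${\cal T}_A$ are given by (no sum on $A$)
\begin{equation}\label{tension}
{\cal T}_AL_A=M-{1\over8\pi}\lim_{r\to\infty}\oint_{C_r}N\big(\nu(\ln N)-H^A{}_A\big)dA
\end{equation}
For $W=1$, equation (\ref{masscoeff}) is the usual mass, normalized to vanish in the vacuum. In class (B) with $l=1$ and constant coefficients, (\ref{masscoeff}) and (\ref{tension}) reduce to the charges found in \cite{KRT18}\footnote{Since $Y$ depends on $\phi$, our $c_r$ corresponds to the combination $c_r-ac_\phi$ of \cite{KRT18}. The scalar contribution to the mass found there is thus accounted for by the superpotential.}.

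\section{First law and Smarr formula for stationary black holes}\label{firstlawsection}

We now show that the coefficient of $\delta P$ in the first law is the limit of (\ref{vc}). For definiteness, take $I_m$ to describe Maxwell fields with globally defined potentials, and let each component of ${\cal H}$ be part of a bifurcate Killing horizon\footnote{Other matter, or additional charges, will alter the horizon terms in (\ref{gauss}). This does not affect $V$, so long as $I_m$ is independent of $\Lambda$ and contributes nothing at infinity.}. Perturb to a nearby solution obeying the falloff conditions, allowing $P$ and the $L_A$ to change. Coordinate periods are held fixed, so that $\delta q_{AA}=2q_{AA}\delta L_A/L_A$.

The linearized constraints give the standard Gauss law \cite{SW,Gao}, with a source due to the term $2\Lambda w$ in the Hamiltonian constraint \cite{KRT09,KRT18}. Its integral between the horizon and $C_r$ is
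\begin{equation}\label{gauss}
{\cal B}_r=\sum\big(T\delta S+\Omega\,\delta J+\Phi\,\delta Q\big)-\Vol(C_r)\,\delta P
\end{equation}
where the sum runs over horizon components, rotation planes and gauge fields. If $h_{ab}$ is the perturbation of the spatial metric, the outer boundary term is
\begin{align}
{\cal B}_r=-{1\over16\pi}\oint_{C_r}\Big[&N\nu_a(D^ah-D_bh^{ab})-h\,\nu(N)+h^{ab}\nu_aD_bN\nonumber\\
&+N\nu(\phi)\cdot\delta\phi\Big]dA+o(1)
\end{align}
Here we have dropped the Maxwell terms, and the terms containing the shift, which are $O(\epsilon)$. The variation of the mean curvature is
\begin{equation}
2\delta H=\nu_a(D^ah-D_bh^{ab})-H^{AB}h_{AB}-\dv X,\qquad X_A=h_{Ab}\nu^b
\end{equation}
with the divergence taken on $C_r$. The terms involving $X$ combine into $\dv(NX)$, which integrates to zero, leaving
\begin{equation}\label{boundary}
{\cal B}_r={1\over16\pi}\oint_{C_r}N\Big[-2\delta H+\big(\nu(\ln N)\gamma^{AB}-H^{AB}\big)\delta\gamma_{AB}-\nu(\phi)\cdot\delta\phi\Big]dA+o(1)
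\end{equation}
Using $H=(n-1)Y-8\pi e$ and (\ref{pdef}), we have
\begin{equation}
-{\delta H\over8\pi}=\delta e-{W^2\,\delta P\over(n-\sigma)Y}-{(n-1)W\over8\pi l^2Y}\,\partial W\cdot\delta\phi
\end{equation}

The terms in (\ref{boundary}) can now be evaluated in turn. Those containing $\delta\phi$ add up to
\begin{equation}
-{1\over16\pi}\oint_{C_r}N\Big(\Pi_i+O(k/r^2)\,\partial_iW\Big)\delta\phi^i\,dA
\end{equation}
This tends to zero by (\ref{scalarbc}) in class (A), and is $O(\epsilon)$ in class (B). Next, since $\delta N/N\to-\delta l/l=\delta P/2P$, the variation of (\ref{mass}) gives
\begin{equation}\label{deltae}
\oint_{C_r}N\delta e\,dA\ \to\ \delta M-{M\over2P}\,\delta P-M\sum_A{\delta L_A\over L_A}
\end{equation}
By (\ref{extrinsic}), only the part of $\delta\gamma_{AB}$ proportional to $\delta L_A$ survives in the middle term of (\ref{boundary}). According to (\ref{tension}) it combines with the last term of (\ref{deltae}) into $-\sum{\cal T}_A\delta L_A$. Hence
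\begin{equation}\label{almost}
{\cal B}_r=\delta M-\sum_A{\cal T}_A\delta L_A-\delta P\left({M\over2P}+\oint_{C_r}{NW^2\over(n-\sigma)Y}\,dA\right)+o(1)
\end{equation}

The key observation is that the quantity in parentheses is the surface term in (\ref{vc}). The convergence of the ingoing null normal of $C_r$ is $\theta=H/N+\dv\beta/N^2$, so that
\begin{equation}
\oint_{C_r}\mu\,dA=\oint_{C_r}{NW^2\over pH}\,dA-\oint_{C_r}{W^2\over pH^2}\,\dv\beta\,dA+o(1)
\end{equation}
In the second integral $W^2/H^2$ tends uniformly to a constant, while $\dv\beta\,dA=O(r^{\sigma-1})$ is bounded and integrates to zero. This term therefore vanishes in the limit. In the first integral we expand $1/H$ in powers of $e/Y=O(\epsilon)$. Since $8\pi W^2/[(n-1)(n-\sigma)Y^2]\to1/2P$, the result is
\begin{equation}\label{key}
\oint_{C_r}\mu\,dA=\oint_{C_r}{NW^2\over(n-\sigma)Y}\,dA+{M\over2P}+o(1)
\end{equation}
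Equations (\ref{gauss}), (\ref{almost}) and (\ref{key}) give the first law
\begin{equation}\label{firstlaw}
\delta M=\sum\big(T\delta S+\Omega\,\delta J+\Phi\,\delta Q\big)+\sum_A{\cal T}_A\delta L_A+V\delta P,\qquad V=\lim_{r\to\infty}V(C_r)
\end{equation}

The Smarr formula follows by scaling. Multiplying the metric by a constant $c^2$ and the gauge potentials by $c$ produces a solution with pressure $P/c^2$, in which $S$ and $J$ are multiplied by $c^{n-1}$ and $Q$ by $c^{n-2}$. This provides a perturbation with $\delta P\ne0$, and so also shows that the limit in (\ref{firstlaw}) exists. On a torus the form (\ref{falloff}) is restored by $t\to c^2t$ and $L_A\to cL_A$. Then $M$ scales as $c^{n-3}$, and
\begin{equation}\label{smarr1}
(n-3)M=\sum\Big((n-1)(TS+\Omega J)+(n-2)\Phi Q\Big)+\sum_A{\cal T}_AL_A-2PV
\end{equation}
In class (A), for any $k$, we may instead take $t\to ct$ and $r\to cr$, with the result
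\begin{equation}\label{smarr2}
(n-2)M=\sum\Big((n-1)(TS+\Omega J)+(n-2)\Phi Q\Big)-2PV
\end{equation}
This is the relation used to compute the volume in \cite{CGKP}, so our $V$ is the quantity that appears in their conjecture.

The time coordinate of \cite{KRT18} is $t/l$, and the mass there is accordingly $lM$. Varying this product, we find that their potential $\Theta$, the coefficient of $\delta\Lambda/8\pi$, is
\begin{equation}\label{theta}
-\Theta=l\left(V-{M\over2P}\right)
\end{equation}
With this translation, (\ref{firstlaw}) and (\ref{smarr1}) reduce to their first law and Smarr formula in the static, translation invariant case.

\section{Reverse isoperimetric inequality}\label{boundsection}

The bound (\ref{main}) is the limit of an inequality that holds at finite distance. Let $C$ be any smooth closed surface in the slice $t=0$ that, together with $\partial\Sigma$, bounds a compact region $\Sigma_C$. Suppose that $\xi$ is timelike and $\theta>0$ on $C$. We will prove that
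\begin{equation}\label{quasilocal}
V(C)\ \ge\ \Big(\min_C\mu\Big)\,|C|\left({A\over|C|}\right)^p
\end{equation}
where $|C|$ is the area of $C$. The proof uses only (i)--(iii), the relations (\ref{potential}), the null energy condition, and the null-null component of Einstein's equation.

From each point $y\in C$ send in the null geodesic with tangent $\eta$. Let $s$ be its affine parameter and let a prime denote $d/ds$. The normalization $\eta\cdot\xi=-1$ is preserved along the ray, even inside an ergoregion. Write the area element of the beam as $j(y,s)\,dA$, so that $j(y,0)=1$ and $j'=-\theta j$. We follow each ray up to the value $s_*(y)$ at which it either leaves the boundary of the future of $C$ or reaches the horizon, and set $j_*=j(y,s_*)\ge0$. It is shown in Appendix \ref{sheetappendix} that $s_*$ is finite, that $j>0$ for $s<s_*$, and that
\begin{equation}\label{sheet}
\Vol(C)=\oint_CdA\int_0^{s_*}w\,j\,ds,\qquad A\le\oint_Cj_*\,dA
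\end{equation}
The first relation holds because the light sheet crosses each orbit of $\xi$ once, and the second because it crosses every generator of the horizon.

We now estimate the integral along a single ray. With $\varsigma$ the shear, the Raychaudhuri equation reads
\begin{equation}\label{raych}
\theta'={\theta^2\over n-1}+|\varsigma|^2+{1\over2}|\phi'|^2+8\pi T_{ab}\eta^a\eta^b
\end{equation}
so that $\theta$ stays positive. Consider the two functions
\begin{equation}
f_1={jW^2\over p\,\theta},\qquad f_2=\mu(y)\,j^p
\end{equation}
which both equal $\mu(y)$ at $s=0$. Differentiating the first and using (\ref{raych}) gives
\begin{equation}
-f_1'={j\over p}\left[{nW^2\over n-1}-{2W\partial W\cdot\phi'\over\theta}+{W^2\over\theta^2}\Big({1\over2}|\phi'|^2+|\varsigma|^2+8\pi T_{ab}\eta^a\eta^b\Big)\right]
\end{equation}
Completing the square in $\phi'$ produces exactly the combination in (\ref{potential}),
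\begin{equation}\label{f1}
-f_1'=wj+{j\over p\,\theta^2}\left[{1\over2}\big|W\phi'-2\theta\,\partial W\big|^2+W^2\Big(|\varsigma|^2+8\pi T_{ab}\eta^a\eta^b\Big)\right]\ \ge\ wj
\end{equation}
By itself this does not bound the area, since $f_1(s_*)$ depends on the unknown values of $\theta$ and $\phi$ at the end of the ray. However, at any point where $f_2\ge f_1$, the second function obeys the same inequality,
\begin{equation}\label{f2}
-f_2'=p\,\theta f_2\ \ge\ p\,\theta f_1=W^2j\ \ge\ wj
\end{equation}
The function $f=\max(f_1,f_2)$ is locally Lipschitz on $[0,s_*)$, and by (\ref{f1}) and (\ref{f2}) it satisfies $-f'\ge wj$ almost everywhere. Integrating, and using $f\ge f_2$ at the upper limit, we obtain
\begin{equation}\label{ray}
\int_0^{s_*}w\,j\,ds\ \le\ \mu\,(1-j_*^p)
\end{equation}

Now integrate (\ref{ray}) over $C$. Since $p\ge1$, Jensen's inequality and (\ref{sheet}) give
\begin{equation}\label{jensen}
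V(C)\ \ge\ \oint_C\mu\,j_*^p\,dA\ \ge\ \Big(\min_C\mu\Big)|C|\left({1\over|C|}\oint_Cj_*\,dA\right)^p\ \ge\ \Big(\min_C\mu\Big)|C|\left({A\over|C|}\right)^p
\end{equation}
which is (\ref{quasilocal}).

The surfaces $C_r$ satisfy our assumptions for large $r$, and on them
\begin{equation}\label{leading}
\mu={r^{1-\sigma}\over n-\sigma}\,\big(1+o(1)\big),\qquad |C_r|=v\,r^{n-1}\big(1+o(1)\big)
\end{equation}
The powers of $r$ in (\ref{quasilocal}) cancel, because $(n-1)(p-1)=1-\sigma$. Taking $r\to\infty$ we arrive at
\begin{equation}\label{final}
V\ \ge\ V_0(A)\equiv{v\over n-\sigma}\left({A\over v}\right)^p
\end{equation}
This completes the proof of (\ref{main}).

The restriction $\sigma\le1$ was used to discard $\dv\beta$ in section \ref{firstlawsection}, and in Jensen's inequality. For translation invariant solutions $\dv\beta=0$ and $j_*$ is constant, so that (\ref{firstlaw}) and (\ref{final}) hold for all $\sigma<n$. Without translation invariance the argument cannot be extended beyond $\sigma=1$, as the example in Appendix \ref{counterappendix} shows.

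\section{Black holes that saturate the bound}\label{equalitysection}

In this section we specialize to the theory of \cite{KRT18}, with $I_m=0$, $w=W^2=e^{-a\phi}$ and $0\le\sigma<1$. Vacuum AdS gravity, with any $k$, is included as $a=0$. We show that if $A>0$ and $V=V_0(A)$, then the exterior is that of the static black hole (\ref{static}). The converse is checked in section \ref{checksection}.

For these potentials the estimate (\ref{ray}) can be replaced by an identity. We have $wj=p\theta f_1$, and by (\ref{f1}) the ratio $\psi=f_1/f_2$ obeys
\begin{equation}\label{psi}
(\ln\psi)'=-{1\over\theta}\Big(|\varsigma|^2+{1\over2}(\phi'+a\theta)^2\Big),\qquad\psi(0)=1
\end{equation}
Substituting $wj=\mu\,\psi\,p\theta j^p$ in (\ref{sheet}) then gives
\begin{equation}\label{exact}
V(C)=\oint_C\mu\,j_*^p\,dA+\oint_C\mu\,dA\int_0^{s_*}(1-\psi)\,p\,\theta\,j^p\,ds
\end{equation}
with $\psi\le1$. If $V=V_0(A)$, then by (\ref{jensen}) the second term, evaluated on $C_r$, tends to zero as $r\to\infty$.

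We first determine the solution near infinity. In terms of $z=r^{\sigma-1}$ we have $\epsilon=O(z^3)$, so the metric $g_{ab}/r^2$ has a $C^2$ extension to $z=0$ that is smooth along the boundary. Null geodesics are conformally invariant. The congruences leaving $C_r$ therefore converge, along with their Jacobi fields, to the congruence leaving the cut $t=0$ of the boundary. In a thin enough collar $0<z<z_0$, independent of $r$, the rays neither focus nor cross, and they remain on their light sheets.

Label the rays by their starting points $y^A$, and define $\rho$ by $j\,dA=\rho^{n-1}\sqrt q\,d^{n-1}y$. By (\ref{leading}), the measure multiplying $1-\psi$ in (\ref{exact}) converges to $\rho^{n-1-\sigma}d\rho\,\sqrt q\,d^{n-1}y$, while $\psi$ converges to $(n-1)W^2\rho^{\sigma-1}/\theta$. This limit must then equal one throughout the collar. By (\ref{psi}), the limiting congruence has $\varsigma=0$ and $\phi'=-a\theta$. Integrating these equations in from infinity, we find that the transverse metric is $\rho^2q_{AB}$ and that $\phi=(n-1)a\ln\rho$. The condition $\psi=1$ then gives $\rho'=-\rho^{-\sigma}$. If $u$ labels the translates of the limiting light sheet along $\xi$, the metric in the collar is
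\begin{equation}\label{bondi}
ds^2=-Fdu^2+2\,du\,d\lambda+\rho^2q_{AB}(dy^A-U^Adu)(dy^B-U^Bdu),\qquad d\lambda=\rho^\sigma d\rho
\end{equation}
Here $\xi=\partial/\partial u$, the functions $F$ and $U^A$ depend on $\lambda$ and $y$, and $U^A\to0$ at infinity.

The remaining Einstein equations can now be integrated. Let $D_A$ be the covariant derivative of $q_{AB}$, lower indices with $q_{AB}$, and let angle brackets denote the symmetric trace-free part. The $\lambda A$ equation and the trace-free $AB$ equation are
\begin{equation}
\partial_\lambda\big(\rho^{n+1}\partial_\lambda U_A\big)=0,\qquad
\rho^{3-n}\partial_\lambda\big(\rho^{n-1}D_{\langle A}U_{B\rangle}\big)+{1\over2}\rho^4\,\partial_\lambda U_{\langle A}\,\partial_\lambda U_{B\rangle}=0
\end{equation}
The first gives $U_A=b_A(y)\rho^{\sigma-n}$. The two terms in the second are then proportional to $\rho^{1-n}$ and $\rho^{2-2n}$, and must vanish separately. Thus $b_{\langle A}b_{B\rangle}=0$, which implies $b_A=0$ because $n-1\ge2$. With $U^A=0$, the trace of the $AB$ equation and the $uA$ equation become
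\begin{equation}
\rho^{3-n}\partial_\lambda\big(\rho^{n-2-\sigma}F\big)=(n-2)k+{n-\sigma\over l^2}\,\rho^{2-2\sigma},\qquad
\partial_\lambda\big(\rho^{n-3}\partial_AF\big)=0
\end{equation}
The first gives $F=\rho^2/l^2+k-m(y)\rho^{2+\sigma-n}$, and the second gives $(1-\sigma)\partial_Am=0$. Hence $m$ is constant, and (\ref{bondi}) is the metric (\ref{static}) in ingoing coordinates.

It remains to extend this to the horizon. Let $C$ be a section of constant $\rho$ of the limiting light sheet, far enough out that a small change of the slicing in (i) places it in a slice. By (\ref{f1}), the quantity (\ref{vc}) does not increase as a section moves inward along a light sheet. Applying this to the sheets of $C_r$ and taking the limit gives $V(C)\le V=V_0(A)$. On the other hand, $C$ has exactly $\mu=\rho^{1-\sigma}/(n-\sigma)$ and $|C|=v\rho^{n-1}$, so that (\ref{quasilocal}) gives $V(C)\ge V_0(A)$.

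Every step of (\ref{jensen}) is therefore an equality for $C$. Since $p>1$, almost every ray has $j_*=A/|C|>0$. By (\ref{area}) almost every ray ends on the horizon, and by (\ref{exact}) almost every ray has $\psi\equiv1$. On these rays $j(s)$ is one and the same decreasing function, so they all reach the horizon at the same value of $s$. By continuity, all rays do so, with $\psi\equiv1$. The coordinates (\ref{bondi}) thus cover the whole exterior, and the integration above shows that the metric is (\ref{static}) everywhere.

\section{Explicit thermodynamic checks}\label{checksection}

We now compare (\ref{vc}) with volumes that have been computed directly from the first law.

For the static black hole (\ref{static}) with horizon radius $r_h$, one has $\theta=(n-1)r^{-1-\sigma}$ and $w\sqrt{-g}=r^{n-1-\sigma}\sqrt q$. For every $r$ this gives
\begin{equation}
V(C_r)={v\,r^{n-\sigma}\over n-\sigma}-{v\,(r^{n-\sigma}-r_h^{n-\sigma})\over n-\sigma}={v\,r_h^{n-\sigma}\over n-\sigma}=V_0(A)
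\end{equation}
In the planar case (\ref{masscoeff}) gives $M=PV$, and (\ref{theta}) becomes $-\Theta=lV/2$. This is the value found in \cite{KRT18}, whose horizon radius is $r_0=lr_h$. The factor of one half noted there is thus a consequence of the $l$-dependent normalization of time.

Next consider Kerr-AdS in odd dimensions, with all $n/2$ rotation parameters equal to $b$. The metric can be written as \cite{KLR}
\begin{equation}
ds^2=-{r^2E\over B^2}dt^2+{dr^2\over E}+B^2(d\chi+{\cal A}-\omega\,dt)^2+r^2ds^2_{FS},\qquad B^2=r^2\left(1+{2mb^2\over r^n}\right)
\end{equation}
where $(d\chi+{\cal A})^2+ds^2_{FS}$ is the unit sphere in Hopf form. The functions $E(r)$ and $\omega(r)$ will not be needed, and each angular momentum equals $J=vmb/4\pi$. One finds $\theta=(B/r)\,\partial_r\ln(Br^{n-2})$, so that
\begin{equation}
\oint_{C_r}\mu\,dA={v\,r^n\over n}+{v\,mb^2\over n-1}+o(1),\qquad\Vol(C_r)={v\over n}(r^n-r_h^n)
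\end{equation}
and
\begin{equation}
V={v\,r_h^n\over n}+{v\,mb^2\over n-1}={v\,r_h^n\over n}+{8\pi\over n(n-1)}\sum bJ
\end{equation}
This agrees with \cite{CGKP}, including the rotational term by which $V$ differs from the naive interior volume. Setting $x=2mb^2/r_h^n$, the bound reduces to Bernoulli's inequality $1+px/2\ge(1+x)^{p/2}$.

Finally, the static four-charge black holes of $D=4$ gauged supergravity \cite{DL} test the role of the superpotential. They are given by
\begin{equation}
ds^2=-Fdt^2+{d\lambda^2\over F}+r^2d\Omega_2^2,\qquad r^4=\prod_{i=1}^4(\lambda+b_i),\qquad F={r^2\over l^2}+{\lambda(\lambda-2m)\over r^2}
\end{equation}
with scalars $X_i=r/(\lambda+b_i)$, for which $W={1\over4}\sum X_i$ and $w={1\over6}\sum_{i<j}X_iX_j$. The scalars decay slowly, and satisfy (\ref{scalarbc}) with $\Delta_i=1$. Here $dr/d\lambda=W$, so $\theta=2W/r$ and $\oint\mu\,dA=4\pi r^3W/3$. Since $d(r^3W)/d\lambda=3r^2w$, we obtain
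\begin{equation}
V={4\pi\over3}\,r_h^3\,W(r_h)
\end{equation}
which again agrees with \cite{CGKP}. The bound states that $W(r_h)\ge1$, which is the inequality between the arithmetic and geometric means of the $X_i$.

\section{Conclusions}\label{conclusions}

We have extended the first law and Smarr formula of \cite{KRT18} to stationary black holes without planar symmetry, and to potentials generated by a real superpotential. The thermodynamic volume is the limit of the quasilocal quantity (\ref{vc}), and the focusing of light bounds it from below in terms of the entropy. The result covers vacuum and Einstein-Maxwell solutions whose metrics are not known in closed form, such as black rings and configurations with several horizons. It is consistent with the known violations of (\ref{rii}). The horizons of \cite{HKM} do not satisfy (i), and the variation considered in \cite{GJN} changes $I_m$ along with $\Lambda$.

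Several questions remain. We have not classified the equality cases when additional matter is present, and Reissner-Nordstr\"om-AdS shows that there are more of them. Our argument does not address general potentials that lack a real superpotential, or scalar boundary conditions other than (\ref{scalarbc}). We have also not proved the refinements proposed in \cite{AFH}. For vacuum solutions, the identity (\ref{exact}) attributes the whole of $V-V_0(A)$ to the shear of the light sheet, to the nonuniformity of $j_*$, and to rays that miss the horizon. A lower bound on these contributions in terms of the angular momentum would yield a refinement of that kind.

\appendix

\section{The light sheet of a closed surface}\label{sheetappendix}

Here we derive (\ref{sheet}). We use the standard fact that a causal curve from $C$ to a point outside the chronological future $I^+(C)$ must be an unbroken null geodesic, normal to $C$ and without a focal point before its endpoint (Theorem 10.51 of \cite{ONeill}). By (ii), a future directed causal curve that crosses ${\cal H}$ does not return.

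For $x\in\Sigma_C$, let $\tau(x)$ be the infimum of the times $t$ for which $(t,x)$ lies in the causal future $J^+(C)$. It is nonnegative, since $t$ increases along causal curves. It is also finite. Indeed, by (iii) some causal curve runs from the tube $\mathbb{R}\times C$ to the orbit through $x$, and this curve can be translated along $\xi$ so that it starts on $C$.

Because $\xi$ is timelike on $C$, the later translates of $C$ lie in $I^+(C)$, and hence so do the later translates of $J^+(C)$. As $I^+(C)$ is open, it follows that
\begin{equation}
(t,x)\in I^+(C)\quad\Longleftrightarrow\quad t>\tau(x)
\end{equation}
and that $\tau$ is upper semicontinuous. Note that we have not needed $\xi$ to be timelike at $x$.

In computing $\tau$ we may restrict to curves that stay inside the tube, since the portion of a curve after its last contact with the tube can be translated back to start on $C$. For bounded $t$ these curves lie in a compact set on which $dt$ is timelike, so they are uniformly Lipschitz as functions of $t$. By the Arzel\`a-Ascoli theorem, and because a uniform limit of causal curves is causal, the infimum is attained and $\tau$ is lower semicontinuous.

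The graph ${\cal N}$ of $\tau$ is therefore a compact, continuous hypersurface that meets each orbit of $\xi$ over $\Sigma_C$ exactly once. Its points lie in $J^+(C)$ but not in $I^+(C)$. Each is thus reached by an ingoing normal ray that is contained in ${\cal N}$ and has no earlier focal point.

The ray from $y$ stays in ${\cal N}$ for a closed interval $0\le s\le s_*(y)$, with $j>0$ for $s<s_*$. This interval is bounded, because (\ref{raych}) forces a focal point by $s=(n-1)/\theta(y,0)$. Since ${\cal N}$ is closed, $s_*$ is upper semicontinuous, and in particular measurable. If two distinct rays meet on ${\cal N}$, any later point on either can be reached by a broken null curve and so lies in $I^+(C)$. Rays can therefore meet only at their endpoints.

It follows that the smooth map taking $(y,s)$ to the corresponding orbit of $\xi$ is injective for $s<s_*$ and covers $\Sigma_C$ for $s\le s_*$. The set $s=s_*$ has measure zero, and so does its image. The spacetime volume form evaluated on $\xi$, $\eta$ and the Jacobi fields gives $|\xi\cdot\eta|\,j\,dA=j\,dA$. Changing variables yields the first relation in (\ref{sheet}).

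Now let $C_{\cal H}\subset C$ be the set of points whose rays reach the horizon while still on ${\cal N}$. These rays cross ${\cal H}$ transversally, since a null geodesic tangent to ${\cal H}$ would be one of its generators. The map taking $y$ to the generator that its ray hits is therefore smooth near $C_{\cal H}$. We identify the generators with their intersections with the slice $t=0$. Displacement along $\eta$ does not change the transverse metric of the beam, and by (ii) displacement along the generators preserves area. The Jacobian of the map is thus $j_*$.

By stationarity and the compactness of $\partial\Sigma$, the coordinate $t$ takes all real values along each generator. As $\tau$ is continuous and bounded, every generator meets ${\cal N}$, so the map is onto. The area formula then gives
\begin{equation}\label{area}
A\ \le\ \int_{C_{\cal H}}j_*\,dA\ \le\ \oint_Cj_*\,dA
\end{equation}
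which is the second relation in (\ref{sheet}).

\section{Failure of the bound for $\sigma>1$}\label{counterappendix}

Take class (B) with $1<\sigma<n$, so that $0<p<1$, and set $l=1$. We construct a static metric and scalar profile that satisfy all the other assumptions of section \ref{boundsection}, but have $\lim V(C_r)<V_0(A)$. The tensor $T_{ab}$ is defined by Einstein's equation, and we do not claim that it arises from a particular Lagrangian.

Begin with planar metrics $-Fdt^2+d\lambda^2/F+r^2dx^Adx^A$, where $d\lambda=r^\sigma dr$, and let $\bar\phi=(n-1)a\ln r$. For radial and transverse null vectors respectively, $T_{ab}\eta^a\eta^b$ is a positive multiple of
\begin{equation}\label{necs}
(\partial_\lambda\bar\phi)^2-(\partial_\lambda\phi)^2\qquad\hbox{and}\qquad\partial_\lambda\big(r^{n+1}\partial_\lambda(F/r^2)\big)
\end{equation}
The second expression is strictly positive for $F=r^2(1-\epsilon)(1-2\epsilon)$, whose outer zero is simple. Fix $\lambda_1$ outside this zero. By making small changes to $F$ in the region $\lambda<\lambda_1$, we obtain a family $F_\alpha$, periodic in $\alpha$, for which the expression stays positive and the horizon radius $r_h(\alpha)$ varies while the surface gravity does not. Choose $\phi(\lambda)$ uniformly within $\delta$ of $\bar\phi$ and equal to it at large $\lambda$, such that the first expression in (\ref{necs}) is nonnegative, and strictly positive for $\lambda\le\lambda_1$. Each member of the family has
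\begin{equation}\label{member}
{A\over v}=r_h^{n-1},\qquad{V\over v}={r_h^{n-\sigma}\over n-\sigma}+O(\delta)
\end{equation}

Express each member in terms of a radial coordinate $\zeta$ that equals $\lambda-\lambda_h(\alpha)$ near the horizon and is independent of $\alpha$ for $\lambda\ge\lambda_1$. Then substitute $\alpha=x^1/L_1$ in the metric coefficients and in $\phi$. Because the surface gravity is constant, the result is smooth in Kruskal coordinates. Consider a null vector of unit local energy, at an angle $\vartheta$ to the radial direction. Invariance under the Kruskal boost and under time reversal implies that
\begin{equation}
T_{ab}\eta^a\eta^b=\zeta\,Z_1\cos^2\vartheta+\sqrt\zeta\,Z_2\cos\vartheta\sin\vartheta+Z_3\sin^2\vartheta
\end{equation}
with the $Z_i$ smooth up to the horizon. In the compact region $\lambda\le\lambda_1$ they differ by $O(1/L_1)$ from their planar values, for which $Z_1>0$, $Z_2=0$ and $Z_3>0$. Outside this region the fields are unchanged. The null energy condition therefore holds for large $L_1$.

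For the modulated spacetime, $A/v$ and $V/v$ are exactly the averages of (\ref{member}) over $\alpha$. Since $r_h(\alpha)$ is not constant and $x^p$ is strictly concave, $V<V_0(A)$ provided that $\delta$ was chosen small enough.

\end{document}
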